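\documentclass[reqno,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\tensor}{\otimes}
\newcommand{\oneton}{\{1,\dots,n\}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Koszul Feynman Categories by Cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaufmann and Ward proved that cubical Feynman categories are Koszul. We give a simpler proof. The trees spanning a fiber of the cobar construction cancel in pairs under a single move, which splits one letter off a vertex, and exactly one tree is left over. The homological input is the invertibility of a triangular matrix, and no sign has to be computed.
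\end{abstract}

\maketitle

\section{Introduction}

Koszul duality \cite{GK} produces small resolutions of algebraic structures. To resolve the notion of an operad itself, or one of its many variants, one applies it to the Feynman category \cite{KW} encoding that notion. Many of these categories are \emph{cubical}: the ways of factoring a morphism of degree $n$ into $n$ steps are permuted simply transitively by the symmetric group. This note gives a new proof of the main result of Kaufmann and Ward in \cite{KFC}.

\begin{theorem}\label{thmintro}
If a Feynman category is cubical, then it is Koszul.
\end{theorem}

The cobar construction is a sum of complexes $C_\ast(\phi)$, where $C_\ast(\phi)$ is spanned by the trees of morphisms with composite $\phi$. The theorem amounts to the vanishing of their homology outside the lowest degree. For categories built from graphs this was shown by Ward \cite{Ward}, by Batanin, Markl and Obradovi\'c using hypergraph polytopes \cite{BMO,BM}, and later by Stoeckl using Gr\"obner bases \cite{Stoeckl}. The general proof in \cite{KFC} is an induction on the degree of $\phi$ with a spectral sequence at each stage. Its first page is computed from tensor products of smaller fibers, and is then identified, signs included, with the chains on a simplex.

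We replace all of this by one cancellation. The vertices of a tree over $\phi$ are labeled by the blocks of a partition of $\oneton$. If the letter $1$ shares its vertex with other letters, there is exactly one way to split it off in the direction of the leaves. If it is alone at a vertex other than the root, it can be merged with the vertex below. These two moves are inverse to each other, and they cancel all trees except those with $1$ alone at the root. Doing the same with $2,\dots,n$ leaves one tree. The proof stays inside the single complex $C_\ast(\phi)$ and uses only which entries of its differential are non-zero.

We take from \cite{KFC} the splitting into fibers and the idea of naming the steps of a factorization by comparison with a fixed one, but none of its results is used. Trees labeled by blocks are the \emph{constructs} of \cite{CIO}, which appear in the graph case in \cite{BMO}. Cancelling basis elements in pairs is the principle of discrete Morse theory \cite{Forman,Skoldberg}; the small case we need is proved below. Handling one letter at a time has precedents in Ward's edge by edge argument for modular operads \cite{Ward} and in the contractions of surjection complexes described in \cite{BrM}. What is new here, to our knowledge, is the use of this pairing for an arbitrary cubical Feynman category.

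\subsection*{Conventions}
As in \cite{KFC}, the ground field $k$ has characteristic $0$ and the sets of morphisms in a Feynman category are finite. Differentials lower degree, and $\Sigma^{-1}$ is the downward shift. Trees are drawn with the root at the bottom, and vertices without inputs are allowed.

\section{From Permutohedra to a Point.}\label{permsec}

We first isolate the linear algebra and try it on the permutohedron.

\begin{lemma}\label{cancel}
Let $Q$ be a chain complex with a finite homogeneous basis $\cM\sqcup\cS$. Suppose given a bijection $x\mapsto x^+$ from $\cM$ to $\cS$ and a function $h\colon\cS\to\mathbb{Z}$ such that, for every $x\in\cM$,
\[
dx\ \in\ \pm x^+ +\operatorname{span}(\cM)+\operatorname{span}\{y\in\cS : h(y)>h(x^+)\}.
\]
Then $H_\ast(Q)=0$.
\end{lemma}

\begin{proof}
By triangularity, the elements $x$ and $dx$, for $x\in\cM$, form a basis of $Q$. In this basis $Q$ is a direct sum of acyclic complexes $kx\to k\,dx$.
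\end{proof}

The faces of the permutohedron are the ordered partitions $X_1|\cdots|X_r$ of $\oneton$. The boundary of a face is a signed sum over the ways of cutting one block in two. Let $D^i$ be the subcomplex spanned by the faces which begin with $1|2|\cdots|i$. Thus $D^0$ is the whole complex and $D^n$ is spanned by one vertex.

Divide the basis of $D^{i-1}/D^i$ into the set $\cM$ of faces in which the block $X$ containing $i$ has other elements, and the set $\cS$ of faces in which $\{i\}$ is a block. Replacing $X$ by $(X\setminus\{i\})\,|\,i$ is a bijection $x\mapsto x^+$ from $\cM$ to $\cS$. The only other term of $dx$ which can lie in $\cS$ replaces $X$ by $i\,|\,(X\setminus\{i\})$, and it has more blocks to the right of $\{i\}$ than $x^+$ does. By Lemma \ref{cancel} each $D^{i-1}/D^i$ is acyclic, so the permutohedron has the homology of a point. The proof of Theorem \ref{thmintro} is the same, with ``above'' in place of ``to the right of''.

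\section{Cubical Feynman Categories and their Trees.}\label{FCSec}

A \emph{Feynman category} \cite[Definition 1.1.1]{KW} is a symmetric monoidal category $\sF$ with a groupoid $\sV\subset\sF$ of \emph{colors}. Morphisms with target in $\sV$ are called \emph{basic}. Apart from a size condition, there are two axioms. The groupoid of objects and isomorphisms of $\sF$ is freely generated, as a symmetric monoidal category, by $\sV$. The groupoid of morphisms of $\sF$ and isomorphisms between them is freely generated, in the same sense, by the basic morphisms. So objects are tensor products of colors and morphisms are tensor products of basic morphisms, uniquely up to permutations and isomorphisms of the factors.

For a list of colors $\vec v=(v_1,\dots,v_r;v_0)$, let $\sF(\vec v)$ be the set of morphisms $v_1\tensor\dots\tensor v_r\to v_0$ and let $\FF(\vec v)$ be its linear span.

\subsection{Chains and words.}
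A \emph{proper degree function} assigns to each morphism a non-negative integer. It is additive for $\circ$ and $\tensor$ and vanishes exactly on the isomorphisms, and every basic morphism is required to be a composite of morphisms of degree at most $1$. If $\deg f=m\geq1$, a \emph{chain} for $f$ is a factorization
\[
f=f_1\circ\dots\circ f_m
\]
into \emph{steps} of degree $1$, taken up to isomorphisms of the intermediate objects. We number the steps from the target. Since a factorization splits along the tensor factors of its target, the chains for $f\tensor\mathrm{id}$ correspond bijectively to the chains for $f$.

The cubical condition \cite[Definition 7.2.2]{KW}, \cite[Section 3.1]{KFC} supplies the following structure, which is all we use.

\begin{definition}\label{cubical}
A Feynman category with a proper degree function is \emph{cubical} if, for each $f$ of degree $m\geq1$, the group $S_m$ acts simply transitively on the chains for $f$, in such a way that concatenation of chains is equivariant for $S_m\times S_{m'}\subset S_{m+m'}$.
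\end{definition}

From now on $\sF$ is cubical. For each basic morphism $\phi$ of degree $n\geq1$ fix a chain $\gamma_0$. Give the chain $\sigma\gamma_0$ the \emph{word} $\sigma^{-1}(1)\cdots\sigma^{-1}(n)$. Each arrangement of the letters $1,\dots,n$ is then the word of exactly one chain for $\phi$, and $S_n$ acts by permuting positions.

\begin{lemma}\label{segment}
Suppose that $m$ consecutive steps of a chain for $\phi$ have composite $f$. Replacing them by the various chains for $f$ produces every rearrangement of the corresponding $m$ letters exactly once, and leaves the other letters in place.
\end{lemma}

\begin{proof}
Write the chain as a concatenation $\alpha\beta\delta$, with $\beta$ a chain for $f$. Each chain for $f$ is $\tau\beta$ for a unique $\tau\in S_m$, and $\alpha(\tau\beta)\delta=(1\times\tau\times1)(\alpha\beta\delta)$.
\end{proof}

\subsection{Trees and the quadratic presentation.}
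A \emph{tree} of type $\vec v$ is a rooted tree with colored edges, with numbered leaves colored $v_1,\dots,v_r$ and with output colored $v_0$. Each vertex $w$ carries a basic morphism $f_w$ of positive degree, from the product of its input colors to its output color. Trees are identified under isomorphisms fixing the leaves and under moving an isomorphism of $\sV$ across an internal edge. Composing the $f_w$ gives an element $\phi\in\sF(\vec v)$, and we say that the tree lies \emph{over} $\phi$. It is \emph{full} if every $f_w$ has degree $1$.

An \emph{ordering} of a tree is a list of its vertices in which each vertex precedes those above it. Evaluating one vertex at a time turns an ordered full tree over $\phi$ into a chain for $\phi$. This is a bijection, by the two axioms of a Feynman category. Indeed, each step of a chain is, up to isomorphism, one basic morphism of degree $1$ tensored with identities, so the steps wire together into an ordered full tree. An isomorphism of an intermediate object permutes its factors and applies isomorphisms of $\sV$ to them, so it changes that tree only by the identifications above.

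Give the $j$th vertex of an ordered full tree the $j$th letter of the word of its chain.

\begin{lemma}\label{letters}
If two consecutive vertices of an ordered full tree are not joined by an edge, then exchanging them in the ordering exchanges their letters in the word. Hence the letter of a vertex does not depend on the ordering.
\end{lemma}

\begin{proof}
Up to isomorphism and identity factors, the exchange replaces two steps $(f\tensor\mathrm{id})\circ(\mathrm{id}\tensor g)$ by $(\mathrm{id}\tensor g)\circ(f\tensor\mathrm{id})$. These are distinct chains for $f\tensor g$, since their leftmost steps are non-invertible on different tensor factors of the target. Now apply Lemma \ref{segment} with $m=2$. For the last claim, any two linear extensions of a finite poset are connected by exchanges of consecutive incomparable elements.
\end{proof}

Write $\FF_m$ for the span of the basic morphisms of degree $m$, and $Fr$ for the free $\sV$-colored operad. As in \cite[Section 4.1]{KFC}, the isomorphisms play the role of units and do not decorate vertices. Thus $Fr(\FF_1)$ has the full trees as a basis. Let $R$ be the kernel of the composition map from the span of the two-vertex full trees to $\FF_2$.

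\begin{lemma}\label{quadratic}
$\FF$ is quadratic: composition induces an isomorphism $Fr(\FF_1)/\langle R\rangle\cong\bigoplus_{m\geq1}\FF_m$.
\end{lemma}

\begin{proof}
Each $\phi$ has a full tree over it, and we must show that any two agree modulo $\langle R\rangle$. Order them. Their chains are connected by transpositions of adjacent positions, so it suffices to consider one such transposition. If the two vertices involved are not joined by an edge, the tree is unchanged by Lemma \ref{letters}. If they are, Lemma \ref{segment} shows that a two-vertex subtree is replaced by one with the same composite.
\end{proof}

The \emph{quadratic dual} is $\FF^!=Fr(\Sigma^{-1}\FF_1^\ast)/\langle\Sigma^{-2}R^\perp\rangle$.

\subsection{The cobar construction and Koszulity.}
The \emph{cobar construction} $\Omega(\FF^\ast)$ is the free operad on $\bigoplus_{m\geq1}\Sigma^{-1}\FF_m^\ast$, with the derivation $d$ which is transpose to composition along an edge. It is the linear dual of the complex of trees whose differential contracts edges. Explicitly, $\Omega(\FF^\ast)(\vec v)$ is spanned by the trees $T$ of type $\vec v$, each with an orientation, that is, a list of its vertices up to even permutation. Reversing the orientation changes the sign, and a tree with $s$ vertices has degree $-s$. The differential is
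\begin{equation}\label{diff}
dT=\sum_{T'}\ \sum_{e\,:\,T'/e=T}\pm\,T',
\end{equation}
where $T'/e$ is obtained from $T'$ by composing along the internal edge $e$. If $e$ contracts to the vertex $w$, we call $T'$ an \emph{expansion} of $T$ at $w$. (Other ways of identifying invariants with coinvariants rescale the trees by non-zero constants and change nothing below.)

The \emph{Koszul map} $\Omega(\FF^\ast)\to\FF^!$ sends each full tree to its class and all other trees to zero.

\begin{definition}
A quadratic $\FF$ is \emph{Koszul} if the Koszul map is a quasi-isomorphism for every $\vec v$.
\end{definition}

\section{From Cubical to Koszul.}\label{mainsec}

We can now state and prove Theorem \ref{thmintro} in its precise form.

\begin{theorem}\label{main}
The linearization $\FF$ of a cubical Feynman category $(\sV,\sF)$ is Koszul.
\end{theorem}

Expansion does not change the composite of a tree. Hence $\Omega(\FF^\ast)(\vec v)$ is the direct sum of the subcomplexes $C_\ast(\phi)$ spanned by the trees over $\phi$, for $\phi\in\sF(\vec v)$ of positive degree. Fix such a $\phi$, of degree $n$.

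\subsection{Labeling the trees of $C_\ast(\phi)$.}

\begin{lemma}\label{labels}
The vertices $w$ of each tree $T$ over $\phi$ carry labels $L(w)$ which partition $\oneton$, are preserved by isomorphisms, and satisfy $|L(w)|=\deg f_w$. On full trees they are the letters of Lemma \ref{letters}. Moreover:
\begin{enumerate}
\item Contracting an edge replaces the labels of its two ends by their union and keeps all other labels.
\item If $i\in L(w)$ and $|L(w)|\geq2$, there is exactly one expansion of $T$ at $w$ whose upper new vertex is labeled $\{i\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a chain for each $f_w$ and substitute the corresponding full tree for $w$. Call the resulting full tree a \emph{refinement} of $T$, and let $L(w)$ be the set of letters on the vertices coming from $w$. By Lemma \ref{letters} we may read these letters from any ordering of the refinement. So order $T$, and list the steps of the chosen chains one vertex after another. Each chain then occupies consecutive positions, and Lemma \ref{segment} gives:
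\begin{itemize}
\item[$(\ast)$] As the chain for $f_w$ varies, its letters run exactly once through the arrangements of $L(w)$, and all other letters stay in place.
\end{itemize}
In particular the labels do not depend on any choices, so isomorphisms preserve them. A refinement of $T$ is also a refinement of $T/e$, which proves (1).

An expansion at $w$ whose upper vertex has degree $1$ is given by a factorization $f_w=f'\circ a$ with $\deg a=1$. By $(\ast)$ there is a unique chain $\beta$ for $f_w$ which spells the elements of $L(w)\setminus\{i\}$ in increasing order, followed by $i$. Taking $a$ to be its last step and $f'$ the composite of the others gives an expansion as in (2). Conversely, let $f'\circ a$ be any expansion as in (2). By $(\ast)$ applied to its lower vertex, some chain for $f'$ spells $L(w)\setminus\{i\}$ in increasing order. This chain followed by $a$ is a chain for $f_w$ with the same word as $\beta$, so it is $\beta$. The two factorizations therefore agree up to an isomorphism of the middle object, and they give the same tree.
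\end{proof}

Since distinct vertices have distinct labels, an automorphism of a tree fixes every vertex and cannot reverse an orientation. So the trees over $\phi$, each with one chosen orientation, form a basis of $C_\ast(\phi)$. This basis is finite, as every tree is a contraction of one of at most $n!$ full trees. By (1), the labels of $T$ and $T'$ determine the edge $e$ in Equation \ref{diff}. Thus \emph{$dT$ is the sum of the expansions of $T$, each with coefficient $\pm1$.}

\subsection{The cancellation.}
We refer to vertices by their labels. For $0\leq i\leq n$, let $D^i\subset C_\ast(\phi)$ be the span of the trees having an ordering which begins with $\{1\},\{2\},\dots,\{i\}$. In other words, each $\{j\}$ with $j\leq i$ is a vertex, and it is either the root or directly above some $\{j'\}$ with $j'<j$. Expanding or contracting among the other vertices preserves this condition. As vertices of degree $1$ cannot be expanded, we obtain subcomplexes
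\[
C_\ast(\phi)=D^0\supset D^1\supset\dots\supset D^n.
\]
A tree in $D^n$ is full and has an ordering with word $12\cdots n$, so it is the tree of $\gamma_0$. Hence $D^n$ is one dimensional and lies in degree $-n$.

\begin{lemma}\label{key}
For $1\leq i\leq n$ the complex $D^{i-1}/D^i$ is acyclic. Consequently $H_\ast(C_\ast(\phi))$ is one dimensional and lies in degree $-n$.
\end{lemma}

\begin{proof}
The trees in $D^{i-1}$ but not in $D^i$ are of two kinds.
\begin{itemize}
\item[$\cM$:] The letter $i$ lies at a vertex $w$ with $|L(w)|\geq2$.
\item[$\cS$:] There is a vertex $\{i\}$, and it lies directly above a vertex other than $\{1\},\dots,\{i-1\}$.
\end{itemize}
For $T\in\cM$, let $T^+$ be the expansion at $w$ with upper vertex $\{i\}$, given by Lemma \ref{labels}(2). Its lower new vertex $L(w)\setminus\{i\}$ contains no letter less than $i$, so $T^+\in\cS$. Conversely, contracting the edge below $\{i\}$ in a tree of $\cS$ does not involve $\{1\},\dots,\{i-1\}$, and so gives a tree of $\cM$. By the uniqueness in Lemma \ref{labels}(2), the two operations are inverse bijections.

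For $T'\in\cS$, let $h(T')$ be the number of vertices strictly above $\{i\}$. Let $T\in\cM$ have $c$ vertices strictly above $w$, so that $h(T^+)\leq c$. A term $T'$ of $dT$ which lies in $\cS$ must be an expansion at $w$ with $\{i\}$ as one of its two new vertices. If $\{i\}$ is the upper one, then $T'=T^+$. If it is the lower one, then $h(T')=c+1>h(T^+)$. Lemma \ref{cancel} now shows that $D^{i-1}/D^i$ is acyclic.

All the inclusions $D^i\subset D^{i-1}$ are therefore quasi-isomorphisms, and so is $D^n\subset C_\ast(\phi)$.
\end{proof}

\subsection{End of the proof.}
The full trees span the lowest degree of each $C_\ast(\phi)$, and by Lemma \ref{key} there is no homology in any other degree. So the projection from $\Omega(\FF^\ast)$ to the span $Fr(\Sigma^{-1}\FF_1^\ast)$ of the full trees, modulo boundaries, is a quasi-isomorphism.

These boundaries are spanned by the $dT$ where $T$ has one vertex of degree $2$ and all others of degree $1$. As $d$ is a derivation vanishing on $\Sigma^{-1}\FF_1^\ast$, they form the ideal generated by $d(\Sigma^{-1}\FF_2^\ast)$. On $\Sigma^{-1}\FF_2^\ast$ the differential is the transpose of the composition map with kernel $R$, so its image is $\Sigma^{-2}R^\perp$. The quotient is therefore $\FF^!$, and the projection is the Koszul map. Together with Lemma \ref{quadratic}, this proves Theorem \ref{main}.\qed

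\section{The Cancellation in an Example.}

In the Feynman category encoding associative algebras, let $\phi$ be the product $abcd$. The trees over $\phi$ are the eleven bracketings of this word, that is, the faces of a pentagon. Take $\gamma_0$ to be $a(b(cd))$. The letters $1,2,3$ are then the three gaps in $abcd$, from left to right, and the pairs $T\mapsto T^+$ are:
\[
\begin{array}{lll}
i=1: & abcd\mapsto(ab)cd, & ab(cd)\mapsto(ab)(cd),\\
 & a(bc)d\mapsto(a(bc))d,\quad & (abc)d\mapsto((ab)c)d,\\[2pt]
i=2: & a(bcd)\mapsto a((bc)d). &
\end{array}
\]
Only $a(b(cd))$ is left. The triangular matrix for $i=1$ has one entry off the diagonal, because $(a(bc))d$ is also an expansion of $(abc)d$. It has $h=1$, while $((ab)c)d$ has $h=0$.

\section{Outlook.}

{\bf I.} Equation \ref{diff} defines $C_\ast(\phi)$ over $\mathbb{Z}$, and the diagonal entries in the cancellation are $\pm1$. So Lemma \ref{key} holds over every commutative ring. It also holds when the sets of morphisms are infinite, since each fiber is finite regardless. Our standing assumptions serve only to match the definitions of the duals and of the cobar construction in \cite{KFC}.

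{\bf II.} The operads encoding props and Schwarz modular operads are also Koszul \cite{Stoeckl,KWS}, although they lie outside the scope of Theorem \ref{main}. The proof of Lemma \ref{key} sees the cubical condition only through Lemma \ref{labels} and the description of $D^n$. One may ask whether a weaker form of Lemma \ref{labels} would give a comparable cancellation in those cases.

\end{document}
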